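\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\DeclareMathOperator{\Var}{Var}
\providecommand{\abs}[1]{\ensuremath{\left\lvert #1 \right\rvert}}
\providecommand{\norm}[1]{\ensuremath{\left\Vert #1 \right\Vert}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\title{Sharp comparison theorems for the Brjuno functions of $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $B_{\alpha,u}$ be the Brjuno function built from the $\alpha$-continued fraction and a continuous weight $u\geq 0$, bounded near $1$. For $0<\alpha<\alpha'\leq 1$ we prove that $B_{\alpha,u}-B_{\alpha',u}$ is bounded if and only if either $u(\frac1{t+1})-u(\frac1t)$ is bounded as $t\to\infty$, or $[\alpha,\alpha']$ avoids an explicit set of rationals, the pseudocenters of the matching intervals. For monotone weights we also determine when the two series converge on the same set, and we characterize the weights for which the comparison extends to $\alpha=0$. For $u(x)=-\log x$ we show that $\norm{B_\alpha-B_1}_\infty=\log(1/\alpha)-1+o(1)$ as $\alpha\to0$, and we find the regularity of $B_\alpha-B_{\alpha'}$ for every pair of positive parameters. This difference always has finite $p$-variation for $p>2$. It is $\frac12$-H\"older continuous if both parameters are among the four numbers $0.4135\ldots$, $\frac12$, $0.5895\ldots$, $1$. In all other cases it has a dense set of jumps and infinite $2$-variation.
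\bigskip \par
\noindent\textbf{Subject Classification:} Primary: 11J70; Secondary: 37F50, 26A16\\
\textbf{Keywords:} $\alpha$-continued fractions, Brjuno function, matching, H\"older continuity
\end{abstract}

\section*{Introduction}
Let $G(x)=\{1/x\}$ be the Gauss map. For an irrational $x\in(0,1)$ put $x_n=G^n(x)$, $\beta_n=x_0\cdots x_n$ and $\beta_{-1}=1$. The \emph{Brjuno function} is
$$B_1(x)=\sum_{n=0}^\infty\beta_{n-1}\log\frac1{x_n},$$
and $x$ is a \emph{Brjuno number} when this series converges. By the theorems of Brjuno and Yoccoz, these are exactly the rotation numbers for which every holomorphic germ with multiplier $e^{2\pi ix}$ is linearizable \cite{Yo}.

The same construction can be carried out with Nakada's $\alpha$-continued fractions \cite{Nak}, $0\le\alpha\le1$, and with a general weight $u$ in place of $-\log$. One obtains functions $B_{\alpha,u}$, written $B_\alpha$ for the logarithmic weight. Marmi, Moussa and Yoccoz \cite{MMY} showed that $B_\alpha-B_1$ is bounded for $\alpha\geq\frac12$ and that $B_{1/2}-B_1$ is $\frac12$-H\"older continuous. Luzzi, Marmi, Nakada and Natsui \cite{LMNN} proved that $B_{\alpha,u}-B_{1,u}$ is bounded for all $\alpha>0$, for $C^1$ weights such that $xu(x)$ and $x^2u'(x)$ have finite limits at $0$. They also proved that $B_0(x)+B_0(-x)-B_1(x)$ is bounded. Their conjecture that this last function is $\frac12$-H\"older continuous was established by Lee and Marmi \cite{LeM}; for the odd part of $B_0$ see \cite{BLM}. Bakhtawar, Carminati and Marmi \cite{BCM} studied the minima and the semicontinuity of $B_\alpha$, and its monotonicity in $\alpha$ for $\alpha>\sqrt2-1$.

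Our purpose is to turn the comparison theorems of \cite{LMNN} into necessary and sufficient conditions, and to settle the question of regularity for all positive parameters.
\bigskip\par
In \S 1 we express $B_{\alpha,u}$ exactly in terms of the Gauss orbit. This gives $\norm{B_{\alpha,u}-B_{1,u}}_\infty$ up to a factor $3$, for every $\alpha$ and every continuous $u\ge0$ (Theorem \ref{size}). We then find all triples $(\alpha,\alpha',u)$, with $0<\alpha<\alpha'\le1$, for which $B_{\alpha,u}-B_{\alpha',u}$ is bounded (Theorem \ref{bounded}). The answer involves the rationals that label the matching intervals of \cite{NN,CT,KSS}; matching was previously used for the related Wilton functions in \cite{BCL}. For weights that are monotone near $0$ we decide when the sets of convergence agree (Theorem \ref{sets}). In particular they are independent of $\alpha>0$ for weights as large as $e^{1/x}$, while the hypotheses of \cite{LMNN} force $u(x)=O(1/x)$. Theorem \ref{excess} treats $\alpha=0$.

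In \S 2 we take $u(x)=-\log x$. After computing the asymptotics of the best constant as $\alpha\to0$, we show that the H\"older theorem of \cite{MMY} holds for exactly two further parameters in $(0,1)$ and that continuity fails for all the others. What remains true in the whole range is finiteness of the $p$-variation for $p>2$, and this range of $p$ is optimal outside the exceptional parameters (Theorem \ref{regularity}).

\section{Comparison of the $(\alpha,u)$-Brjuno functions}
\subsection{Notation}
Let $[\;\,]$ denote the integer part. For $0\le\alpha\le1$ and $x\in\R\setminus\Q$ put $\langle x\rangle_\alpha=\abs{x-[x+1-\alpha]}$. This equals $\{x\}$ if $\{x\}<\alpha$, and $1-\{x\}$ otherwise. Define
$$x_{\alpha,0}=\langle x\rangle_\alpha,\qquad x_{\alpha,n+1}=\langle 1/x_{\alpha,n}\rangle_\alpha,\qquad \beta_{\alpha,n}=x_{\alpha,0}\cdots x_{\alpha,n},\qquad\beta_{\alpha,-1}=1.$$
A \emph{weight} is any continuous function $u:(0,1)\to[0,\infty)$. We set\footnote{In \cite{LeM,BCM} the initial point is $\langle x\rangle_{\max(\alpha,1-\alpha)}$. For $\alpha<\frac12$ this amounts to replacing $x$ by $-x$, except on a single class modulo $1$.}
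$$B_{\alpha,u}(x)=\sum_{n=0}^\infty\beta_{\alpha,n-1}\,u(x_{\alpha,n})\in[0,\infty].$$
This function is $\Z$-periodic, so we study it on $X=(0,1)\setminus\Q$. Its points of finiteness are the \emph{$(\alpha,u)$-Brjuno numbers}. For two functions $B,B'$ with values in $[0,\infty]$, we write $\norm{B-B'}_\infty$ for the least $C\in[0,\infty]$ such that $B\le B'+C$ and $B'\le B+C$. We say that $B-B'$ is \emph{bounded} when this number is finite.

The symbols $x_n$, $\beta_n$, $a_n$, $q_n$ without the index $\alpha$ refer to the regular expansion $x=[0;a_1,a_2,\ldots]$, and $G(0)=0$. We use the standard relations
\begin{equation}\label{basic}
\beta_{n-1}=\frac1{q_n+q_{n-1}x_n}\in\Big[\frac1{2q_n},\frac1{q_n}\Big],\qquad x_nx_{n+1}<\frac12,\qquad q_{n+2}\ge2q_n.
\end{equation}
In particular $\sum_{n\ge0}\beta_{n-1}\le4$. A \emph{cylinder of depth $n$} is an open interval $C$ obtained by fixing $a_1,\ldots,a_n$. The map $G^n$ sends $C$ monotonically onto $(0,1)$, with $q_n^2\le\abs{(G^n)'}\le4q_n^2$. Hence
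\begin{equation}\label{length}
\abs{C}\le q_n^{-2}\le4\abs{C}.
\end{equation}
Finally, $g=\frac{\sqrt5-1}2$ and $\gamma=\sqrt2-1$.

\subsection{Reduction to the Gauss map}
For $x\in X$ write $1/x=a+s$, with $a=a_1$ and $s=G(x)$, and define
$$u^*(x)=(1+x)\,u\Big(\frac x{1+x}\Big),\qquad P_u(x)=x\sum_{j=2}^{a}(j+s)\,u\Big(1-\frac1{j+s}\Big),$$
\begin{equation}\label{Phi}
\Phi_u(x)=P_u(x)-u(x)+x\,\big(u^*(s)-u(s)\big).
\end{equation}
The combinatorics behind the next lemma is the known conversion between regular and $\alpha$-expansions by insertions and singularizations; see \cite{KSS,LR}, and \cite{KN,LeM} for $\alpha=0$.

\begin{lem}\label{step}
For $x\in X$,
$$B_{\alpha,u}(x)=\begin{cases}u(x)+x\,B_{\alpha,u}(x_1)&\text{if }x<\alpha,\\ P_u(x)+x\,u^*(x_1)+xx_1\,B_{\alpha,u}(x_2)&\text{if }x\ge\alpha.\end{cases}$$
\end{lem}
\begin{proof}
The first case is immediate. Let $x\geq\alpha$ and $t=1/x=a+s$. For $0\le k<a$ we have $\frac1{t-k}\in[\alpha,1)$, and the reciprocal of $1-\frac1{t-k}$ is $1+\frac1{t-k-1}$. By induction,
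$$x_{\alpha,k}=1-\frac1{t-k}\quad(0\le k<a),\qquad\beta_{\alpha,k-1}=\frac{t-k}t\quad(0\le k\le a).$$
So the first $a$ terms of the series add up to $P_u(x)+xu^*(s)$. Since $\beta_{\alpha,a-1}=xx_1$ and $1/x_{\alpha,a-1}=1+1/s\equiv x_2 \pmod 1$, the remaining terms are those of $xx_1B_{\alpha,u}(x_2)$.
\end{proof}

Thus the $\alpha$-expansion moves along the Gauss orbit by single and double steps. To record the double steps, define $\chi_n=\chi_n^\alpha(x)$ by $\chi_{-1}=0$ and
$$\chi_n=1-\chi_{n-1}\ \text{ if }x_n\ge\alpha,\qquad\chi_n=0\ \text{ if }x_n<\alpha.$$
Call \emph{$\alpha$-run at $n$} the longest, possibly empty, block $x_j,x_{j+1},\ldots,x_n$ whose elements are all $\ge\alpha$. Then $\chi_n$ is the parity of its length. If $\chi_n(x)=0$ the sequence starts afresh: $\chi_{n+1+k}(x)=\chi_k(x_{n+1})$.

Repeating the grouping of terms made in Lemma \ref{step}, we get
\begin{equation}\label{master}
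B_{\alpha,u}(x)=\sum_{n=0}^\infty\beta_{n-1}\Big(\chi_nP_u(x_n)+\chi_{n-1}u^*(x_n)+(1-\chi_n-\chi_{n-1})u(x_n)\Big).
\end{equation}
All terms are nonnegative, because $\chi_n\chi_{n-1}=0$. If $x$ is of bounded type, that is, has bounded partial quotients, then the $x_n$ stay in a compact subset of $(0,1)$ and the series converges.

\begin{theo}\label{size}
For every weight $u$ and every $\alpha\in[0,1)$,
$$\sup_{x\in X,\ x\ge\alpha}\frac{\abs{\Phi_u(x)}}{1+xG(x)}\ \le\ \norm{B_{\alpha,u}-B_{1,u}}_\infty\ \le\ \sup_{x\in X,\ x\ge\alpha}\frac{\abs{\Phi_u(x)}}{1-xG(x)}.$$
The right side is at most three times the left side. When they are finite,
\begin{equation}\label{difference}
B_{\alpha,u}(x)=B_{1,u}(x)+\sum_{n=0}^\infty\chi_n\beta_{n-1}\Phi_u(x_n)\qquad(x\in X).
\end{equation}
\end{theo}
\begin{proof}
The factor three comes from $xG(x)<\frac12$. Suppose that the right side $K$ is finite. There are infinitely many $N$ with $\chi_N=0$. For these, the sum of the terms $n\le N$ in (\ref{master}) equals
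$$\sum_{n\le N}\beta_{n-1}u(x_n)+\sum_{n\le N}\chi_n\beta_{n-1}\Phi_u(x_n).$$
If $\chi_n=1$ then $\beta_{n-1}\abs{\Phi_u(x_n)}\le K(\beta_{n-1}-\beta_{n+1})$, and the corresponding intervals $(\beta_{n+1},\beta_{n-1})$ are disjoint subsets of $(0,1)$. This proves (\ref{difference}) and the upper bound.

For $x\ge\alpha$ of bounded type, Lemma \ref{step} shows that $D=B_{\alpha,u}-B_{1,u}$ satisfies $\Phi_u(x)=D(x)-xx_1D(x_2)$. Such points are dense, and $\Phi_u$ and $G$ are continuous on $X$. The lower bound follows.
\end{proof}

\subsection{Extremal rationals}
Let
$$\cQ=\{r\in\Q\cap(0,1]\;:\;G^k(r)\notin(0,r)\text{ for all }k\ge1\}.$$
For instance $1/n\in\cQ$ for all $n$, and $\cQ\cap[\frac25,1]=\{\frac25,\frac12,1\}$. Apart from $1$, these are the pseudocenters of the maximal quadratic intervals of Carminati and Tiozzo \cite{CT}; only the definition just given will be used. The set $\cQ$ decides whether two algorithms reach a large partial quotient in the same way.

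\begin{lem}\label{matching}
Let $0<\alpha<\alpha'\le1$.
\begin{itemize}
\item[(a)] If $[\alpha,\alpha']\cap\cQ=\emptyset$, there is $c>0$ such that $\chi^\alpha_{n-1}(x)=\chi^{\alpha'}_{n-1}(x)$ whenever $x\in X$ and $x_n<c$.
\item[(b)] If $[\alpha,\alpha']\cap\cQ\ne\emptyset$, there are a word $W=(a_1,\ldots,a_m)$ and $c>0$ with the following property. If the expansion of $x\in X$ begins with $W$ and $x_m<c$, then the $\alpha$-run and the $\alpha'$-run at $m-1$ have lengths $m$ and $m-1$. In particular $\chi_{m-1}^\alpha(x)\ne\chi_{m-1}^{\alpha'}(x)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Put $c_0=\alpha/(1+\alpha)$. For each of the Gauss orbits of $\alpha$ and $\alpha'$, take its first point in $(0,c_0)$, if there is one. Let $c$ be the minimum of $c_0$ and these points.

Suppose that $x_n<c$ and $\chi^\alpha_{n-1}\ne\chi^{\alpha'}_{n-1}$. The two runs at $n-1$ have different lengths, so for some $j<n$ we have $x_j\in[\alpha,\alpha')$ and $x_{j+1},\ldots,x_{n-1}\ge\alpha'$. Replacing $x$ by $x_j$, we may assume $j=0$. Put
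$$\xi_i(z)=[0;a_{i+1},\ldots,a_{n-1},a_n+z],\qquad 0\le i<n,\quad 0\le z\le x_n.$$
Then $\xi_i(x_n)=x_i$, and $\xi_i(z)\ge c_0$ because $a_{i+1}\le1/\alpha$. For $z>0$ the Gauss orbit of $\xi_0(z)$ begins with $\xi_0(z),\ldots,\xi_{n-1}(z),z$.

Let $0<i<n$. If $\xi_i(z)=\xi_0(z)$ for some $z>0$, this orbit would be periodic and contained in $[c_0,1)$, although it contains $z<c_0$. Since $x_i>x_0$, continuity therefore gives $\xi_i(0)\ge\xi_0(0)$. The nonzero iterates of $\xi_0(0)$ are among the $\xi_i(0)$, so $\xi_0(0)\in\cQ$.

Consequently $\xi_0(0)\notin[\alpha,\alpha']$, whereas $\xi_0(x_n)\in[\alpha,\alpha']$. So $\xi_0(z)\in\{\alpha,\alpha'\}$ for some $0<z\le x_n$. The first point of the orbit of $\xi_0(z)$ in $(0,c_0)$ is $z<c$, contrary to the definition of $c$.

(b) If $\alpha'=1$, take $W=(1)$. Otherwise choose $r\in\cQ\cap[\alpha,\alpha']$ with the least denominator. All nonzero iterates $G^k(r)$, $k\geq1$, exceed $\alpha'$: the smallest of them belongs to $\cQ$, is at least $r$, and has a smaller denominator than $r$.

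The two finite expansions of $r$ have lengths of opposite parity. Hence for one of them, say $W=(a_1,\ldots,a_m)$, the point $x=[0;a_1,\ldots,a_m+z]$ lies in $(\alpha,\alpha')$ for all small $z>0$. As $z\to0$, each of $x_1,\ldots,x_{m-1}$ tends to $1$ or to a nonzero iterate of $r$. So they all exceed $\alpha'$ when $z$ is small.
\end{proof}

\subsection{Bounded differences and sets of convergence}
Write $U(t)=u(1/t)$, and consider the condition
\begin{equation}\label{D}
\sup_{t\ge2}\,\abs{U(t+1)-U(t)}<\infty.
\end{equation}
It holds if and only if $u^*-u$ is bounded near $0$. Indeed
$$(u^*-u)(1/t)=\frac{(t+1)U(t+1)-tU(t)}t=U(t+1)-U(t)+\frac{U(t+1)}t,$$
and each of the two conditions implies $U(t)=O(t)$ by a telescoping sum.

\begin{theo}\label{bounded}
Let $u$ be a weight bounded near $1$, and let $0<\alpha<\alpha'\le1$. Then $B_{\alpha,u}-B_{\alpha',u}$ is bounded if and only if (\ref{D}) holds or $[\alpha,\alpha']\cap\cQ=\emptyset$.
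\end{theo}
\begin{proof}
Let $0<c\le\alpha$. The functions $u$, $u^*$, $P_u$ are bounded on $X\cap[c,1)$, and $\chi_n=0$ when $x_n<c$. So (\ref{master}) gives, uniformly in $x$,
\begin{equation}\label{small}
B_{\alpha,u}(x)=\sum_{n\,:\,x_n<c}\beta_{n-1}\Big(\chi^\alpha_{n-1}\,u^*(x_n)+(1-\chi^\alpha_{n-1})\,u(x_n)\Big)+O(1),
\end{equation}
and likewise for $\alpha'$. Under (\ref{D}), corresponding terms of the two series differ by $O(\beta_{n-1})$. If $[\alpha,\alpha']\cap\cQ=\emptyset$ and $c$ is small, they coincide by Lemma \ref{matching}(a). In both cases the difference is bounded.

Conversely, suppose that $E=B_{\alpha,u}-B_{\alpha',u}$ is bounded and that $[\alpha,\alpha']$ meets $\cQ$. Take $W$ and $c\le\alpha$ as in Lemma \ref{matching}(b). Let $z<c$ be of bounded type and $x=[0;a_1,\ldots,a_m+z]$. The terms $n<m$ of (\ref{master}) are bounded independently of $z$, since $x_n\ge\alpha$ there. Moreover $\chi_m^\alpha=\chi_m^{\alpha'}=0$. Hence
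$$E(x)=\pm\beta_{m-1}\big(u^*(z)-u(z)\big)+\beta_mE(G(z))+O(1).$$
As $\beta_{m-1}\ge1/(2q_m)$, the function $u^*-u$ is bounded on a dense subset of $(0,c)$. By continuity it is bounded on $(0,c)$, which is (\ref{D}).
\end{proof}

\begin{rem}
If $\alpha'<1$, neither series uses the values of $u$ near $1$, so the assumption at $1$ can be dropped. If $\alpha'=1$, Theorem \ref{size} applies without it. Together the two theorems thus cover all weights. The hypotheses of \cite{LMNN} make $U'$ bounded at infinity, and so imply (\ref{D}).
\end{rem}

\begin{theo}\label{sets}
Let $u$ be a weight that is bounded near $1$, nonincreasing near $0$, and tends to $\infty$ at $0$. Let $0<\alpha<\alpha'\le1$. The $(\alpha,u)$-Brjuno numbers and the $(\alpha',u)$-Brjuno numbers coincide if and only if
\begin{equation}\label{E}
U(t+1)=O(U(t))\quad\text{as }t\to\infty
\end{equation}
or $[\alpha,\alpha']\cap\cQ=\emptyset$.
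\end{theo}
\begin{proof}
Under (\ref{E}) we have $u\le u^*\le Cu$ near $0$, and the sets coincide by (\ref{small}). If $[\alpha,\alpha']\cap\cQ=\emptyset$ they coincide by Theorem \ref{bounded}.

Suppose that both conditions fail. By monotonicity, $U(k+1+g)/U(k+g)$ is unbounded along the integers $k\to\infty$. So for $z_k=1/(k+g)=[0;k,1,1,\ldots]$ the ratio $u^*(z_k)/u(z_k)$ is unbounded, and $u^*(z_k)\to\infty$.

Take $W$ and $c$ as in Lemma \ref{matching}(b), and an integer $N>1/\alpha$ not smaller than any letter of $W$. We may assume $c<1/(N+1)$. Consider
$$x=[0;1^{\ell_1},N,W,k_1,1^{\ell_2},N,W,k_2,\ldots],\qquad k_i>1/c,$$
where $1^\ell$ is a block of $\ell$ ones. Let $n_i+1$ be the position of $k_i$. Then $x_n<c$ exactly for $n\in\{n_1,n_2,\ldots\}$. The letter $N$ makes both $\chi^\alpha$ and $\chi^{\alpha'}$ start afresh, so $\chi^\alpha_{n_i-1}\equiv m$ and $\chi^{\alpha'}_{n_i-1}\equiv m-1 \pmod 2$ for all $i$. By (\ref{small}), up to bounded terms $B_{\alpha,u}(x)$ and $B_{\alpha',u}(x)$ are, in some order,
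\begin{equation}\label{two}
\sum_i\beta_{n_i-1}u^*(x_{n_i})\qquad\text{and}\qquad\sum_i\beta_{n_i-1}u(x_{n_i}).
\end{equation}

We choose $\ell_i$ and $k_i$ inductively. Suppose that the letters up to $k_{i-1}$ are fixed. By continuity there is $\lambda_i$ such that, if $\ell_i\ge\lambda_i$, the values of $u$ and $u^*$ at $x_{n_{i-1}}$ are within a factor $2$ of their values at $z_{k_{i-1}}$. For $i=1$ take $\lambda_1=1$.

Let $q(\ell)$ be the value of $q_{n_i}$ when $\ell_i=\ell$. It does not depend on $k_i$, and it tends to infinity with $\ell$. Also $q(\ell+1)\le4q(\ell)$, since the denominator of a concatenation of two words lies between once and twice the product of their denominators. Choose first $k_i$ and then $\ell_i\ge\lambda_i$ so that
$$u^*(z_{k_i})\ge\max\big(2^iu(z_{k_i}),\,q(\lambda_i)\big),\qquad u(z_{k_i})>0,\qquad q(\ell_i)\le u^*(z_{k_i})<4q(\ell_i).$$
By (\ref{basic}), the $i$-th term of the first series in (\ref{two}) is at least $\frac14$, and that of the second is at most $2^{3-i}$. So exactly one of the series converges.
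\end{proof}

\begin{rem}
For $\sigma>0$, the weight $x^{-\sigma}$ satisfies (\ref{D}) exactly when $\sigma\le1$, and always satisfies (\ref{E}). The weight $\exp(x^{-\sigma})$ satisfies (\ref{E}) exactly when $\sigma\le1$. On the other hand, for $\frac12<\alpha<\alpha'<1$ the difference is bounded for every weight. We do not have a criterion like Theorem \ref{sets} for weights that are not monotone near $0$.
\end{rem}

\subsection{The by-excess case}
For $\alpha=0$ the behaviour of $u$ at the indifferent fixed point $1$ also matters.

\begin{theo}\label{excess}
Let $u$ be a weight. Then $B_{0,u}(x)+B_{0,u}(-x)-B_{1,u}(x)$ is bounded if and only if $u$ is bounded near $1$, satisfies (\ref{D}), and
\begin{equation}\label{parabolic}
\sup_{N\ge2,\ 0<s<1}\ \frac1N\sum_{j=2}^N j\,u\Big(1-\frac1{j+s}\Big)<\infty.
\end{equation}
If $u$ is nonincreasing near $1$, then (\ref{parabolic}) means that $u(x)=O(1-x)$ as $x\to1$.
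\end{theo}
\begin{proof}
For $x\in X$ we have $\langle-x\rangle_0=x$, so $B_{0,u}(-x)=u(x)+xB_{0,u}(x_1)$. Also $\chi^0_n=1$ exactly for even $n$. Hence (\ref{master}) gives
$$B_{0,u}(x)+B_{0,u}(-x)=u(x)+\sum_{n=0}^\infty\beta_{n-1}\big(P_u(x_n)+x_nu^*(x_{n+1})\big).$$
Compare this with $B_{1,u}(x)=u(x)+\sum_{n\geq0}\beta_{n-1}x_nu(x_{n+1})$. The $n$-th terms differ by $\beta_{n-1}\Psi(x_n)$, where
$$\Psi(x)=P_u(x)+x\,(u^*-u)(G(x)).$$
If $\Psi$ is bounded, so is the difference $D$ in the statement. The converse follows by continuity from $\Psi(x)=D(x)-xD(x_1)$, valid for $x$ of bounded type.

Since $P_u=0$ on $X\cap(\frac12,1)$, which $G$ maps onto $X$, the function $\Psi$ is bounded if and only if both $u^*-u$ and $P_u$ are bounded. The first requirement says that (\ref{D}) holds and $u$ is bounded near $1$. The second is (\ref{parabolic}).

Clearly $u(x)=O(1-x)$ implies (\ref{parabolic}). If $u$ is nonincreasing near $1$ and $N$ is large, the terms with $j\ge N/2$ contribute at least $\frac14N^2u(1-\frac1{N+s})$ to the sum, which gives the reverse implication.
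\end{proof}

\begin{rem}
Thus the by-excess theorem of \cite{LMNN}, proved there for $-\log x$, holds for instance for $u(x)=x^{-\sigma}-1$ with $0<\sigma\le1$, and fails for $\sigma>1$.
\end{rem}

\section{Regularity for the logarithmic weight}
\subsection{The size of the difference}
From now on $u(x)=-\log x$ and $\Phi=\Phi_u$. Summation by parts in (\ref{Phi}) gives
\begin{equation}\label{psi}
\Phi(x)=-x\,\psi(1/x),\qquad\psi(a+s)=s\log s+\sum_{j=1}^{a-1}\log(j+s),
\end{equation}
for integers $a\ge1$ and $0\le s\le1$. Up to sign and the addition of $\log x$, this function appears in the study of $\alpha=0$ in \cite{LeM}.

The function $\psi$ is continuous on $[1,\infty)$, with $\psi(a)=\log(a-1)!$ and $\psi\ge-1/e$. It is convex on each $[a,a+1]$, because $\sum_{j\ge1}(j+s)^{-2}<1/s$. On each $[\alpha,1]$ with $\alpha>0$, the function $\Phi$ is $\frac34$-H\"older continuous and of bounded variation. We also note that
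\begin{equation}\label{firstbranch}
\Phi(x)=(1-x)\log\frac x{1-x}\quad\text{on }[\tfrac12,1),\qquad\Phi(\tfrac12)=\Phi(1)=0.
\end{equation}

\begin{prop}
As $\alpha\to0$,
$$\norm{B_\alpha-B_1}_\infty=\log\frac1\alpha-1+O\Big(\alpha\log\frac1\alpha\Big).$$
\end{prop}
\begin{proof}
The two bounds in Theorem \ref{size} are the suprema of $\abs{\psi(t)}/(t\pm\{t\})$ over irrational $t\in(1,1/\alpha]$. By Stirling's formula both quotients equal $\log t-1+O(t^{-1}\log t)$ as $t\to\infty$.
\end{proof}

For $0<\alpha\le1$ we define, on all of $X$,
\begin{equation}\label{Delta}
\Delta_\alpha(x)=\sum_{n=0}^\infty\chi_n^\alpha\,\beta_{n-1}\Phi(x_n).
\end{equation}
The series converges uniformly, and equals $B_\alpha-B_1$ on the Brjuno numbers by (\ref{difference}). It satisfies
\begin{equation}\label{FE}
\Delta_\alpha(x)=\begin{cases}x\Delta_\alpha(x_1)&\text{if }x<\alpha,\\ \Phi(x)+xx_1\Delta_\alpha(x_2)&\text{if }x\ge\alpha.\end{cases}
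\end{equation}
In particular $\Delta_\alpha(0^+)=\Delta_\alpha(1^-)=0$.

The $p$-variation $\Var_p f$ of a function on $X$ is the supremum of $\big(\sum_i\abs{f(y_{i+1})-f(y_i)}^p\big)^{1/p}$ over all finite increasing sequences $(y_i)$ in $X$.

\begin{prop}\label{variation}
For $0<\alpha\le1$ and $p>2$ we have $\Var_p\Delta_\alpha<\infty$. In particular $\Delta_\alpha$ has one-sided limits at every point.
\end{prop}
\begin{proof}
Let $f_n$ be the $n$-th term of (\ref{Delta}). For a cylinder $C$ of depth $n$, let $f_C$ equal $f_n$ on $C$ and $0$ elsewhere. The functions $x_0,\ldots,x_n$ are monotone on $C$, so $\chi_n$ changes value at most $n+1$ times there. By (\ref{basic}), the total variation of $f_C$ is at most $K(n+1)/q_n$, where $K$ depends only on $\alpha$.

An increment of $f_n$ involves at most two of the $f_C$. Using (\ref{length}) and $q_n\ge2^{(n-1)/2}$, we obtain
$$(\Var_pf_n)^p\le\big(2K(n+1)\big)^p\sum_Cq_n^{-p}\le4\big(2K(n+1)\big)^p\,2^{-(p-2)(n-1)/2}.$$
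Hence $\sum_n\Var_pf_n<\infty$.
\end{proof}

\subsection{The jump at $\alpha$}
Fix $0<\alpha<1$ and put $H(x)=H_\alpha(x)=\Delta_\alpha(x)-x\Delta_\alpha(G(x))$. By (\ref{FE}),
\begin{equation}\label{H}
H(x)=0\quad(x<\alpha),\qquad H(x)=\Phi(x)-xH(G(x))\quad(x\ge\alpha).
\end{equation}
The jump of $H$ at $\alpha$ is therefore $J(\alpha)=H_\alpha(\alpha^+)$; the limit exists by Proposition \ref{variation}. To locate the zeros of $J$ we need an a priori estimate.

\begin{lem}\label{apriori}
Let $L=\max_{[\alpha,1]}(-\Phi)=\max_{1\le t\le1/\alpha}\psi(t)/t\geq 0$. Then
$$-\max\Big(\frac1e,\ \frac32L+\frac1{2e}\Big)\le H\le L+\frac1e.$$
\end{lem}
\begin{proof}
Let $I$ be the interval with these endpoints; it contains $0$. Let $x\ge\alpha$ and $1/x=b+y$ with $y=G(x)$, so that $1-xy=bx$. Applying (\ref{H}) twice gives $H(x)=(1-xy)R+xyR'$, where
$$(R,R')=\Big(-\frac{\psi(b+y)}b,\ 0\Big)\ \text{ if }y<\alpha,\qquad(R,R')=\Big(-\frac{\psi(b+y)+\Phi(y)}b,\ H(G(y))\Big)\ \text{ if }y\ge\alpha.$$
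We have $\psi\ge-1/e$, and $-L\le\Phi\le1/e$ on $[\alpha,1]$. Thus $R\le L+1/e$. If $b=1$, then $\psi(b+y)\le0$ and $R\ge-1/e$. If $b\ge2$, then $\psi(b+y)\le L(b+1)$ and $R\ge-\frac32L-\frac1{2e}$.

So $R\in I$. Since $xy<\frac12$, the finite number $\sup_x\operatorname{dist}(H(x),I)$ is at most half of itself, and must vanish.
\end{proof}

\begin{prop}\label{zeros}
The function $J$ has exactly three zeros in $(0,1)$:
$$\alpha_-=\frac1{2+s_-}=0.4135\ldots,\qquad\frac12,\qquad\alpha_+=\frac1{1+s_+}=0.5895\ldots$$
Here $s_-$ is the unique root in $(\gamma,\frac12)$ of $s(1+s)=(1-s)^s(1-2s)^{1-2s}$, and $s_+$ is the unique root in $(g,1)$ of $s=(1-s)^{1-s}$.
\end{prop}
\begin{proof}
Write $T=1/\alpha=a+s$, with $a$ an integer and $0<s\le1$. By (\ref{psi}) and (\ref{H}),
$$J(\alpha)=-\alpha F,\qquad F=\psi(T)+H(s^-).$$
We put $k(s)=\log(s+s^2)-s\log(1-s)$, and note that
$$k(\tfrac12)=\psi(\tfrac52)=\tfrac12\log\tfrac98=0.0588\ldots$$

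\smallskip\noindent\emph{Case 1: $a=1$, $s\le g$.} Here $s\le\alpha$, so $H(s^-)=0$ and $F=s\log s<0$.

\smallskip\noindent\emph{Case 2: $a=1$, $g<s\le1$.} Here $s>g>\alpha$ and $1/s-1<\alpha$. So $H(s^-)=\Phi(s)$, and by (\ref{firstbranch})
$$F=\log s-(1-s)\log(1-s).$$
This function is strictly concave. It equals $(1-2g^2)\log g<0$ at $g$, vanishes at $1$, and is positive just to the left of $1$. Its zeros are therefore a single point $s_+\in(g,1)$ and $s=1$, which gives $\alpha=\frac12$.

\smallskip\noindent\emph{Case 3: $a=2$, $s\le\gamma$.} Again $s\le\alpha$, so $F=\psi(2+s)$. This is negative by convexity, since $\psi(2)=0$ and $\psi(2+\gamma)=\frac12\log2+\gamma\log\gamma=-0.018\ldots$

\smallskip\noindent\emph{Case 4: $a=2$, $\gamma<s\le\frac12$.} Here $s>\gamma>\alpha$ and $0\le 1/s-2<\alpha$. So $H(s^-)=\Phi(s)$ and
$$F=\psi(2+s)-s\psi(1/s)=k(s)-(1-2s)\log(1-2s).$$
This function is strictly concave, since $k''\le6<4/(1-2s)$. It equals $(1-\gamma)\psi(2+\gamma)<0$ at $\gamma$ and $k(\frac12)>0$ at $\frac12$. So it has exactly one zero $s_-$.

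\smallskip\noindent\emph{Case 5: $a=2$, $\frac12<s\le\frac47$.} For $y$ just below $s$ we have $y>\alpha$, $G(y)>\frac34$ and $G^2(y)<\frac13<\alpha$. Hence $H(s^-)=\Phi(s)-s\Phi(1/s-1)$. With $v=2s-1$ this gives $F=k(s)+v\log v$. On $[\frac12,\frac47]$,
$$k'(s)=\frac1s+\frac1{1+s}-\log(1-s)+\frac s{1-s}\ge\frac74+\frac7{11}+\log2+1>4.$$
Therefore $F\ge k(\frac12)+2v+v\log v\ge k(\frac12)-e^{-3}>0$, as $e^{-3}<0.05$.

\smallskip\noindent\emph{Case 6: $a=2$, $\frac47<s\le1$.} We have $\psi\le0$ on $[1,2]$, and $\psi$ is convex on $[2,3]$ with $\psi(2)=0<\psi(\frac52)$. Thus $L=\psi(T)/T>0$, and $sL\le\psi(T)/3$. By (\ref{H}) and Lemma \ref{apriori}, $H(s^-)\ge\Phi(s)-s(L+1/e)$. It follows that
$$F\ge\Big(\log(s+s^2)-(1-s)\log(1-s)\Big)-\frac se-\frac{\psi(2+s)}3.$$
The right side is concave. At $s=\frac47$ it exceeds $0.2554-0.2103-0.0441>0$, and at $s=1$ it equals $\frac23\log2-\frac1e>0$. So $F>0$.

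\smallskip\noindent\emph{Case 7: $a\ge3$.} Let $\mu=\max(\psi(a),\psi(T))\ge\log2$. The inequality $\psi(t)\le\mu t/3$ holds at $t=1,2,\ldots,a$ and at $t=T$. By convexity it holds on $[1,T]$, so $L\le\mu/3$. Lemma \ref{apriori} then gives $H\ge-\frac\mu2-\frac1{2e}$. Moreover
$$\psi(T)-\psi(a)=s\log s+\sum_{j=1}^{a-1}\log\Big(1+\frac sj\Big)\ge s\log(as)\ge-\frac1{3e},$$
so that $\psi(T)\ge\mu-\frac1{3e}$. Hence $F\ge\frac12\log2-\frac5{6e}>0.346-0.307>0$.
\end{proof}

\begin{rem}
The value $0.5895\ldots$ already occurs in \cite{BCM}, as a point where the monotonicity of $\alpha\mapsto B_\alpha(x)$ is reversed. The signs found in Cases 2 and 3 agree with the monotonicity theorem proved there for $\gamma<\alpha\le g$.
\end{rem}

\subsection{The four regular parameters}
Let $\cH=\{\alpha_-,\frac12,\alpha_+,1\}$.

\begin{theo}\label{regularity}
Let $0<\alpha<\alpha'\le1$. The function $B_\alpha-B_{\alpha'}$, defined on the Brjuno numbers, has finite $p$-variation on $[0,1]$ for every $p>2$. Moreover:
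\begin{itemize}
\item[(a)] If $\alpha,\alpha'\in\cH$, it extends to a $\frac12$-H\"older continuous function on $\R$, and the exponent $\frac12$ cannot be increased.
\item[(b)] In all other cases it has jumps in every interval, and its $2$-variation on every interval is infinite.
\end{itemize}
\end{theo}
\begin{proof}
The first assertion is Proposition \ref{variation}. Put $E=\Delta_\alpha-\Delta_{\alpha'}$. Its one-sided limits can be computed along the dense set of Brjuno numbers, so it is enough to prove (a) and (b) for $E$.

\smallskip
(a) Since $\Delta_1=0$, we have to show that $\Delta_\alpha$ is $\frac12$-H\"older for $\alpha\in\{\alpha_-,\frac12,\alpha_+\}$. The idea is to move the threshold in (\ref{FE}) from $\alpha$ to a rational number. Let $r=\frac25$ if $\alpha=\alpha_-$, and $r=\frac12$ otherwise. Define
$$\varphi(x)=\begin{cases}0&\text{if }0\le x\le r,\\ x\,\Phi(G(x))&\text{if }r<x<\alpha,\\ \Phi(x)&\text{if }\alpha\le x\le1.\end{cases}$$
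For $r<x<\alpha$ we have $x_1>\alpha$ and $x_2<x<\alpha$, as in Cases 2 and 4 above. Then (\ref{FE}) gives
$$\Delta_\alpha(x)=x\Phi(x_1)+xx_1x_2\Delta_\alpha(x_3)=\varphi(x)+xx_1\Delta_\alpha(x_2).$$
Thus $\Delta_\alpha$ satisfies (\ref{FE}) with the threshold $r$ and the function $\varphi$ in place of $\alpha$ and $\Phi$. As $\Delta_\alpha$ is bounded, iteration yields
\begin{equation}\label{shifted}
\Delta_\alpha(x)=\sum_{n=0}^\infty\chi_n^r\,\beta_{n-1}\varphi(x_n).
\end{equation}

The function $\varphi$ is continuous at $r$, because $\Phi(\frac12)=\Phi(1)=0$. For $\alpha=\alpha_\pm$ it is continuous at $\alpha$, because $\Phi(\alpha)-\alpha\Phi(G(\alpha))=J(\alpha)=0$. So $\varphi$ is $\frac34$-H\"older on $[0,1]$, and it vanishes at $0$, $r$, $\frac12$ and $1$.

On a cylinder $C$ of depth $n$, use $y=x_n$ as a coordinate. The $n$-th term of (\ref{shifted}) is $\chi_n^r\,\varphi(y)/(q_n+q_{n-1}y)$. The factor $\chi_n^r$ can change only where $x_j=r$ for some $j\le n$. At such a point $y$ belongs to the Gauss orbit of $r$, so $y\in\{r,\frac12\}$ and $\varphi(y)=0$. The term is therefore $q_n^{-1}$ times a function of $y$ that vanishes at $0$ and $1$, and whose $\frac34$-H\"older norm is bounded independently of $C$.

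Let $f_C$ be this term, extended by zero outside $C$. Since $\abs{dy/dx}\le4q_n^2$, for all $x,x'\in[0,1]$ and $h=\abs{x-x'}$ we have
$$\abs{f_C(x)-f_C(x')}\le K\min\big(q_n^{-1},\ q_n^{1/2}h^{3/4}\big).$$
Only the cylinders containing $x$ or $x'$ contribute to the increment of $\Delta_\alpha=\sum_Cf_C$. They form two nested sequences, along each of which $q_{n+2}\ge2q_n$. We use the second bound when $q_n\le h^{-1/2}$ and the first bound otherwise. Both sums are $O(h^{1/2})$. So $\sum_Cf_C$ is $\frac12$-H\"older on $[0,1]$. It vanishes at $0$ and $1$, so its periodic extension is $\frac12$-H\"older on $\R$.

For the optimality, note that for $x$ slightly larger than $\alpha$,
$$E(x)-xE(x_1)=H_\alpha(x)=\Phi(x)-x\Phi(x_1)=J(x)\ne0,$$
by Cases 2 and 4. Hence $E(s)\ne0$ for some $s\in X$. For integers $N>1/\alpha$, (\ref{FE}) and continuity give $E(\frac1{N+s})=\frac{E(s)}{N+s}$ and $E(\frac1N)=0$. These two points are less than $N^{-2}$ apart, which excludes every exponent larger than $\frac12$.

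\smallskip
(b) If $\alpha\in\cH$, then $\Delta_\alpha$ is continuous and of finite $2$-variation by (a), and we may replace the pair $(\alpha,\alpha')$ by $(\alpha',1)$. So we assume $\alpha\notin\cH$. By Proposition \ref{zeros}, the function $E(x)-xE(G(x))$ has the nonzero jump $J(\alpha)$ at $\alpha$. Since $E(0^+)=E(1^-)=0$, it follows that $E$ has a jump, of size $\delta>0$ say, at a point $\xi\in\{\alpha,G(\alpha)\}\cap(0,1)$.

A forward orbit of $G$ contains at most two preimages of $\xi$. We can therefore choose an integer $N>1/\alpha$ such that $\eta=1/(N+\xi)$ lies in none of the orbits of $\alpha$, $\alpha'$ and $\xi$. In particular $\eta$ is not periodic. For each cylinder $C$, of any depth $n$, let $z_C$ be the point of $C$ with $G^n(z_C)=\eta$. These points are pairwise distinct.

None of the points $G^j(z_C)$, $0\le j\le n$, equals $\alpha$ or $\alpha'$. So for both parameters $\chi_0,\ldots,\chi_n$ are constant near $z_C$, and $\chi_n=0$ because $\eta<\alpha$. By (\ref{Delta}), near $z_C$ the function $E$ is the sum of a continuous function and of $\beta_nE(x_{n+1})$. Hence $E$ has a jump at $z_C$ of size
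$$\beta_n(z_C)\,\delta\ \ge\ \frac{\eta\delta}{2q_n}\ \ge\ \frac{\eta\delta}2\abs{C}^{1/2}.$$

Every interval contains a cylinder $C_0$. For each large $n$, the cylinders of depth $n$ inside $C_0$ have total length $\abs{C_0}$, so the squares of the corresponding jumps add up to at least $\eta^2\delta^2\abs{C_0}/4$. Summing over $n$ shows that the $2$-variation of $E$ on $C_0$ is infinite.
\end{proof}

\begin{rem}
The pair $(\frac12,1)$ in (a) is the case proved in \cite{MMY}. For $\alpha=\alpha_\pm$ the map $x\mapsto\langle1/x\rangle_\alpha$ is discontinuous, unlike the nearest integer map. The continuity of $B_\alpha-B_1$ then comes from the cancellation $\Phi(\alpha)=\alpha\Phi(G(\alpha))$.
\end{rem}

\begin{thebibliography}{LMNN}
\bibitem[BCL]{BCL} A. Bakhtawar, C. Carminati, S. B. Lee, Regularity properties of the $\alpha$-Wilton functions, arXiv:2409.20401.
\bibitem[BCM]{BCM} A. Bakhtawar, C. Carminati, S. Marmi, Global and local minima of $\alpha$-Brjuno functions, \emph{Monatsh. Math.} 207 (2025), 197--230.
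\bibitem[BLM]{BLM} C. Burrin, S. B. Lee, S. Marmi, The Brjuno and Wilton functions, arXiv:2503.08206.
\bibitem[CT]{CT} C. Carminati, G. Tiozzo, A canonical thickening of $\Q$ and the entropy of $\alpha$-continued fraction transformations, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1249--1269.
\bibitem[KN]{KN} C. Kraaikamp, H. Nakada, On a problem of Schweiger concerning normal numbers, \emph{J. Number Theory} 86 (2001), 330--340.
\bibitem[KSS]{KSS} C. Kraaikamp, T. A. Schmidt, W. Steiner, Natural extensions and entropy of $\alpha$-continued fractions, \emph{Nonlinearity} 25 (2012), 2207--2243.
\bibitem[LR]{LR} N. Langeveld, D. Ralston, A renormalization scheme for semi-regular continued fractions, arXiv:2302.00945.
\bibitem[LeM]{LeM} S. B. Lee, S. Marmi, The Brjuno functions of the by-excess, odd, even and odd-odd continued fractions and their regularity properties, arXiv:2111.13553.
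\bibitem[LMNN]{LMNN} L. Luzzi, S. Marmi, H. Nakada, R. Natsui, Generalized Brjuno functions associated to $\alpha$-continued fractions, \emph{J. Approx. Theory} 162 (2010), 24--41; arXiv:0705.1690.
\bibitem[MMY]{MMY} S. Marmi, P. Moussa, J.-C. Yoccoz, The Brjuno functions and their regularity properties, \emph{Comm. Math. Phys.} 186 (1997), 265--293.
\bibitem[Nak]{Nak} H. Nakada, Metrical theory for a class of continued fraction transformations and their natural extensions, \emph{Tokyo J. Math.} 4 (1981), 399--426.
\bibitem[NN]{NN} H. Nakada, R. Natsui, The non-monotonicity of the entropy of $\alpha$-continued fraction transformations, \emph{Nonlinearity} 21 (2008), 1207--1225.
\bibitem[Yo]{Yo} J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques, \emph{Ast\'erisque} 231 (1995), 3--88.
\end{thebibliography}

\end{document}
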